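\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Ob}{\overline{\Omega}}

\title{\textbf{The quasi-geostrophic limit of a rotating stratified flow in a basin with sloping walls}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Boussinesq equations with strong rotation and stratification in a three-dimensional container whose wall has slope of order one.
For a class of containers including all smooth convex bodies of positive curvature, we prove that the quasi-geostrophic system is globally well posed and that it is the limit of well-prepared Boussinesq flows on every bounded time interval.
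We also show that one saddle point of the wall can destroy classical solvability.
\end{abstract}

%%%%%%%%%%%%%%%
\section{Introduction}

The quasi-geostrophic system is the basic model for slow, large scale motion in the atmosphere and the ocean \cite{P}.
It arises as $\eps\to0$ from the Boussinesq equations
\begin{equation}\label{B}
\begin{aligned}
\partial_t u+u\cdot\nabla u+\eps^{-1}(\omega\times u-N\theta e+\nabla p)&=0 &&\text{in } \Omega,\\
\partial_t\theta+u\cdot\nabla\theta+\eps^{-1}Nu_3=0,\qquad \dv u&=0 &&\text{in } \Omega,\\
u\cdot\n&=0 &&\text{on } \Gamma=\partial\Omega .
\end{aligned}
\end{equation}
Here $u$ is the velocity, $\theta$ is the deviation of the buoyancy from a stable linear profile, $e=(0,0,1)$, and $\n$ is the outward unit normal.
The number $N>0$ and the rotation vector $\omega\in\mathbf{R}^3$ are fixed, with $\omega\cdot e=1$.
The traditional choice is $\omega=e$.

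This limit is well understood in the absence of a boundary; see e.g.\ \cite{EM} for the torus and \cite{C} for the whole space.
Between two horizontal plates it was justified by Bourgeois and Beale \cite{BB} for well-prepared data, by Desjardins and Grenier \cite{DG} in the presence of viscosity, and by Bardos, Liu and Titi \cite{BLT}, who allow fast waves.
For a vertical cylinder, Novack and Vasseur \cite{NV} formally derived the lateral boundary conditions and constructed global weak solutions of the limit system.
In these works the walls are horizontal or vertical.
Topography enters the classical theory through slopes of size $\eps$.

A container of general shape behaves differently.
In 1969, Howard and Siegmann \cite{HS} found for the linearized equations that the geostrophic part of a flow is determined by its potential vorticity together with one conserved integral along each closed horizontal curve of the wall.
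Later studies of finite slopes, such as \cite{FS} and \cite{DaG}, also concern linear models.
As far as we know, it has remained open whether the corresponding nonlinear system is well posed and whether it is the limit of \eqref{B}.
We answer both questions for a class of containers that includes the ball.

Let us describe this class.
Throughout, $\Omega\subset\mathbf{R}^3$ is a bounded domain with $C^\infty$ boundary, and $z=x_3$.
A connected component of a level set of $z|_\Gamma$ is called a \emph{contour}.
The field $\tau:=e\times\n$ is tangent to the contours and vanishes exactly at the critical points of $z|_\Gamma$.
We call $\Omega$ a \emph{simple basin} if $z$ has exactly two critical points on each component of $\Gamma$, both nondegenerate.
A convex body with positive curvature is a simple basin.
It remains so if finitely many disjoint closed bodies of the same kind are removed from its interior.
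In a simple basin the contour $\gamma(x)$ through a noncritical point $x$ is a closed curve, and we set
\[
\ell(x):=\oint_{\gamma(x)}\frac{ds}{|\tau|},\qquad
\Pi g(x):=\frac1{\ell(x)}\oint_{\gamma(x)}g\,\frac{ds}{|\tau|}.
\]
At a critical point we set $\Pi g(x):=g(x)$.

We next introduce the limit system.
For $U=(u,\theta)$ and a scalar function $\psi$, we write
\[
MU:=(\omega\times u-N\theta e,\ Nu_3),\qquad
G\psi:=(\nabla^\perp\psi,\ N^{-1}\omega\cdot\nabla\psi),\qquad \nabla^\perp:=e\times\nabla .
\]
The matrix $M$ is constant and skew-symmetric.
We call $U$ \emph{admissible} if $\dv u=0$ in $\Omega$ and $u\cdot\n=0$ on $\Gamma$.
Since
\begin{equation}\label{geo}
MG\psi+(\nabla\psi,0)=0,\qquad \nabla^\perp\psi\cdot\n=-\tau\cdot\nabla\psi,
\end{equation}
the field $G\psi$ annihilates the singular terms of \eqref{B}, and it is admissible if and only if $\psi$ is constant on each contour.
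With the positive definite matrix $A:=I-e\otimes e+N^{-2}\omega\otimes\omega$, we put $\Delta_A:=\dv A\nabla$ and $\partial_A:=\n\cdot A\nabla$.
The quasi-geostrophic system in $\Omega$ is
\begin{equation}\label{QG}
\begin{aligned}
\partial_tq+\nabla^\perp\psi\cdot\nabla q&=0, & q&=\Delta_A\psi &&\text{in }\Omega,\\
\tau\cdot\nabla\psi&=0, & \partial_t\,\Pi\partial_A\psi&=0 &&\text{on }\Gamma .
\end{aligned}
\end{equation}
The last condition is the conservation law of \cite{HS}.
On a vertical wall it is the conservation of circulation found in \cite{NV}.
We work in the class
\[
\mathcal{X}:=\Big\{\psi\in W^{2,4}(\Omega)\ \Big|\ \int_\Omega\psi=0,\ \tau\cdot\nabla\psi=0 \text{ on }\Gamma,\ \Delta_A\psi\in L^\infty(\Omega),\ \Pi\partial_A\psi\in \mathrm{Lip}(\Gamma)\Big\}.
\]
By a solution of \eqref{QG} we mean $\psi\in C([0,\infty);C^1(\Ob))$ with values in $\mathcal X$ such that $q$ is bounded on bounded time intervals and \eqref{QG} holds, the transport equation being taken in the sense of distributions.

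Since global solutions of \eqref{B} are not known in general, we also allow weak solutions and a small viscosity $\nu\ge0$.
Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\Omega)$ and $\|\cdot\|_k$ the norm of $H^k(\Omega)$.
For $U=(u,\theta)$ and $V=(v,\sigma)$, put
\[
D(U,V):=\tfrac12\langle\nabla u+\nabla u^{\mathrm T},\nabla v+\nabla v^{\mathrm T}\rangle+\langle\nabla\theta,\nabla\sigma\rangle .
\]
A \emph{finite energy solution} on $[0,T]$ with datum $U_\ini$ is an admissible field $U$, weakly continuous in $L^2$ and belonging to $L^2(0,T;H^1)$ if $\nu>0$, such that
\begin{gather}
\langle U(t),V(t)\rangle-\langle U_\ini,V(0)\rangle=\int_0^t\langle U,\partial_tV+u\cdot\nabla V+\eps^{-1}MV\rangle-\nu\int_0^tD(U,V),\label{weak}\\
\|U(t)\|_0^2+2\nu\int_0^tD(U,U)\le\|U_\ini\|_0^2\label{energy}
\end{gather}
for all $t\in[0,T]$ and all smooth admissible $V$.
For $\nu=0$ this includes the classical solutions of \eqref{B}.
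For $\nu>0$ these are the Leray--Hopf solutions with a stress-free wall and $\partial_\n\theta=0$, which exist for all time.
Our main result reads as follows.

\begin{theorem}\label{M}
Let $\Omega$ be a simple basin.
\begin{enumerate}
\item[(i)] For every $\psi_\ini\in\mathcal X$, system \eqref{QG} has a unique global solution $\psi$ with $\psi(0)=\psi_\ini$.
If $\psi_\ini\in C^\infty(\Ob)$, then $\psi\in C^\infty([0,\infty)\times\Ob)$.
\end{enumerate}
Assume now that $\psi_\ini\in\mathcal X\cap C^\infty(\Ob)$.
\begin{enumerate}
\item[(ii)] For every $T>0$ there is a constant $C$ such that, for all $\eps\in(0,1]$ and $\nu\ge0$, every finite energy solution on $[0,T]$ satisfies
\[
\sup_{0\le t\le T}\|U(t)-G\psi(t)\|_0\le C\big(\|U_\ini-G\psi_\ini\|_0+\eps+\sqrt\nu\,\big).
\]
\item[(iii)] There are smooth admissible fields $V^\eps_\ini$, polynomial in $\eps$ with $V^0_\ini=G\psi_\ini$, with the following property.
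For every $T>0$ there are $\eps_0>0$ and $C$ such that, if $0<\eps\le\eps_0$ and $U_\ini$ is a smooth admissible field with $\|U_\ini-V^\eps_\ini\|_3\le\eps^{52}$, then the inviscid system \eqref{B} has a smooth solution on $[0,T]$ with datum $U_\ini$, and
\[
\sup_{0\le t\le T}\|U(t)-G\psi(t)\|_3\le C\eps .
\]
\end{enumerate}
The constants $C$ and $\eps_0$ depend only on $\Omega$, $N$, $\omega$, $\psi_\ini$ and $T$.
\end{theorem}

In particular, the lifespan of the solutions in (iii) tends to infinity as $\eps\to0$.
No smallness of $\psi_\ini$ is required.
We have not tried to optimize the exponent $52$.

The proof has three ingredients.
The first is the recovery of $\psi$ from the two quantities that \eqref{QG} controls, namely $q$ and $\kappa=\Pi\partial_A\psi$.

\begin{theorem}[Estimate for the stream function]\label{E}
Let $\Omega$ be a simple basin.
Let $q\in L^\infty(\Omega)$ and $\kappa\in\mathrm{Lip}(\Gamma)$ satisfy $\Pi\kappa=\kappa$ and $\int_\Omega q=\int_\Gamma\kappa$.
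Then there is a unique $\psi=S(q,\kappa)\in\mathcal X$ with $\Delta_A\psi=q$ and $\Pi\partial_A\psi=\kappa$.
It satisfies
\begin{align}
\|\psi\|_1&\le C\big(\|q\|_{L^2(\Omega)}+\|\kappa\|_{L^2(\Gamma)}\big),\label{E1}\\
\|\psi\|_{W^{2,r}(\Omega)}&\le Cr\big(\|q\|_{L^\infty(\Omega)}+\|\kappa\|_{\mathrm{Lip}(\Gamma)}\big),\qquad 4\le r<\infty,\label{E2}
\end{align}
with $C$ independent of $r$.
Moreover, for every non-integer $s>0$ for which the right hand side is finite,
\begin{equation}\label{E3}
\|\psi\|_{C^{s+2}(\Ob)}\le C_s\big(\|q\|_{C^s(\Ob)}+\|\kappa\|_{C^{s+1}(\Gamma)}\big).
\end{equation}
\end{theorem}

The boundary condition here is nonlocal, and it degenerates where the contours shrink to points.
We subtract a volume potential and reduce the problem to an equation for $\Pi\Lambda\Pi$, where $\Lambda$ is the Dirichlet-to-Neumann map.
The contours turn out to be the orbits of a smooth area-preserving circle action.
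Averaging $\Lambda$ over this action gives an elliptic operator on the closed surface $\Gamma$ which agrees with $\Pi\Lambda\Pi$ on invariant functions.
Thus no separate analysis is needed at the critical points.
Averaging pseudodifferential operators over a periodic flow is a familiar device in spectral theory; see e.g.\ Weinstein \cite{W}.
Once \eqref{E2} is known, Theorem \ref{M} (i) follows by the method of Yudovich \cite{Y}.

The second ingredient is an expansion in powers of $\eps$.
Such expansions are classical in geophysics \cite{P}.
The point is that they can be carried out up to a sloping wall, to every order and without boundary layers.

\begin{lemma}[Construction of approximate solutions]\label{A}
Let $\Omega$ be a simple basin and let $\psi$ be a smooth global solution of \eqref{QG}.
There are admissible fields $V_j$ and functions $p_j$, $j\geq0$, smooth on $[0,\infty)\times\Ob$, with $V_0=G\psi$ and the following property.
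For every $J\ge1$, the sums $V=(v,\sigma)=\sum_{j\le J}\eps^jV_j$ and $p=\sum_{j\le J}\eps^jp_j$ satisfy
\begin{equation}\label{app}
\partial_tV+v\cdot\nabla V+\eps^{-1}\big(MV+(\nabla p,0)\big)=R,
\end{equation}
where $\eps^{-J}R$ is bounded in $C^k([0,T]\times\Ob)$, uniformly in $\eps\in(0,1]$, for all $k$ and $T$.
\end{lemma}

Theorem \ref{M} (ii) follows from the case $J=1$ and a relative energy inequality.
Part (iii) needs more.
The singular terms are skew-symmetric in $L^2$ but not in $H^3$, so the usual energy method loses a factor $\exp(CT/\eps)$.
We show that the loss is only a power of $\eps$.

\begin{lemma}[Estimate for the remainder]\label{R}
Let $V$ be the field of Lemma \ref{A} with $J=52$, and let $T>0$.
If $\eps$ is sufficiently small and $U_\ini$ is a smooth admissible field with $\|U_\ini-V(0)\|_3\le\eps^{52}$, then \eqref{B} has a smooth solution on $[0,T]$ with datum $U_\ini$, and $\|U(t)-V(t)\|_3\le C\eps^{13}$ for $0\le t\le T$.
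\end{lemma}

The reason is a triangular structure.
In the estimate for derivatives tangent to $\Gamma$, the singular terms are of lower order.
In the estimate for all derivatives, they reduce to a boundary integral, which is controlled by interpolation between the full and the tangential norm.
The use of high order approximate solutions to absorb a polynomial loss goes back at least to Gu\`es \cite{G}, and we use conormal norms as in \cite{MR}.

Let us comment on the hypotheses.
We do not treat ill-prepared data, and we do not treat walls with horizontal parts, on which the buoyancy obeys an equation of surface quasi-geostrophic type.
The exclusion of saddle points is not merely technical.
In the next statement, the last condition of \eqref{QG} is imposed on every contour that contains no critical point.

\begin{proposition}[Failure in the presence of a saddle]\label{S}
Let $\omega=e$ and $N=1$.
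There are a smooth bounded domain $\Omega$, for which $z|_\Gamma$ is a Morse function with exactly one saddle point, and $\psi_\ini\in C^\infty(\Ob)$ vanishing on $\Gamma$, such that \eqref{QG} has no solution in $C^1([0,T];C^2(\Ob))$ with initial velocity and buoyancy $G\psi_\ini$, for any $T>0$.
\end{proposition}

The remaining sections are arranged in the following way.
Section \ref{sec:E} is devoted to Theorem \ref{E}.
In Section \ref{sec:QG} we solve \eqref{QG}.
Lemma \ref{A} is proved in Section \ref{sec:A}.
In Section \ref{sec:R} we estimate the remainder and complete the proof of Theorem \ref{M}.
Section \ref{sec:S} contains the example of Proposition \ref{S}.

%%%%%%%%%%%%%%%
\section{Elliptic problem with an averaged flux condition}\label{sec:E}

Until the end of Section \ref{sec:R}, $\Omega$ is a simple basin.

\subsection{Averaging along contours}

On each component of $\Gamma$, the two critical points are the minimum and the maximum of $z$.
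The gradient flow of $z|_\Gamma$ identifies every intermediate level set with a small circle around the minimum.
So each such level set is a single closed curve, as stated in the introduction.

\begin{proposition}\label{circle}
The function $\ell$ extends to a smooth positive function on $\Gamma$.
The flow $O_s$ of $(\ell/2\pi)\tau$ is $2\pi$-periodic and preserves area, and
\begin{equation}\label{Pi}
\Pi g=\frac1{2\pi}\int_0^{2\pi}g\circ O_s\,ds .
\end{equation}
Moreover, the operator $Kg:=\frac{\ell}{4\pi^2}\int_0^{2\pi}s\,g\circ O_s\,ds$ preserves $C^\infty(\Gamma)$ and satisfies $\tau\cdot\nabla Kg=g-\Pi g$.
\end{proposition}

\begin{proof}
We have $\tau=\nabla_\Gamma z\times\n$.
Thus $\tau$ is a Hamiltonian field for the area form, and $|\tau|=|\nabla_\Gamma z|$.
By the coarea formula, $\ell$ is the derivative with respect to the height of the area below the contour, measured on the same component of $\Gamma$.
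Near a minimum, take Morse coordinates $y\in\mathbf{R}^2$ in which $z=z_0+|y|^2$ and the area element is $a(y)\,dy$.
Then
\[
\ell(y)=\frac12\int_0^{2\pi}a(y_1\cos t-y_2\sin t,\ y_1\sin t+y_2\cos t)\,dt,
\]
which is smooth and positive up to $y=0$.
The same argument applies at a maximum.

The flow of $\tau$ goes around a contour in time $\ell$, and $\tau\cdot\nabla\ell=0$.
Hence $O_s$ is $2\pi$-periodic and area-preserving, and \eqref{Pi} holds.
Finally, integration by parts gives
\[
\tau\cdot\nabla Kg=\frac1{2\pi}\int_0^{2\pi}s\,\frac{d}{ds}(g\circ O_s)\,ds=g-\Pi g. \qedhere
\]
\end{proof}

By \eqref{Pi}, $\Pi$ is an orthogonal projection in $L^2(\Gamma)$.
Green's formula therefore gives, for $\psi\in\mathcal X$,
\begin{equation}\label{green}
\langle A\nabla\psi,\nabla\phi\rangle=\int_\Gamma(\Pi\partial_A\psi)\,\phi-\int_\Omega(\Delta_A\psi)\,\phi
\qquad\text{for all }\phi\in X_1,
\end{equation}
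where $X_1$ is the closed subspace of $H^1(\Omega)$ consisting of functions with mean zero whose trace is fixed by $\Pi$.
Note that $\mathcal X\subset X_1$.

\subsection{The averaged Dirichlet-to-Neumann map}

For $s>0$, let $C^s_*$ be the Zygmund space, which equals the H\"older space $C^s$ when $s$ is not an integer.
These spaces are real interpolation spaces between H\"older spaces.
They are therefore preserved by restriction to $\Gamma$ and by $\Pi$.
Let $\mathcal Hg$ be the solution of $\Delta_A\mathcal Hg=0$ with trace $g$, and let $\Lambda g:=\partial_A\mathcal Hg$.
We use the following standard facts.
\begin{enumerate}
\item[(a)] $\Lambda$ is a classical pseudodifferential operator of order one with positive principal symbol.
It is symmetric and nonnegative, and its kernel consists of the constants \cite[Chap.\ 7]{T}.
\item[(b)] A classical pseudodifferential operator of order $m$ on $\Gamma$ is bounded from $C^s_*$ to $C^{s-m}_*$.
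If it is elliptic and invertible, its inverse is such an operator of order $-m$ \cite[Chaps.\ 7, 13]{T}.
\item[(c)] $\mathcal H$ is bounded from $C^s(\Gamma)$ to $C^s(\Ob)$ for non-integer $s>1$ \cite[Chaps.\ 6, 8]{GT}.
\item[(d)] Let $E$ be the fundamental solution of $\Delta_A$ and let $f$ be supported in a fixed ball.
Then $\|\nabla^2E*f\|_{L^r}\le Cr\|f\|_{L^r}$ for $2\le r<\infty$ \cite[Chap.\ II]{St}.
On bounded sets, $f\mapsto E*f$ is bounded from $L^\infty$ to $C^2_*$, and from $C^s$ to $C^{s+2}$ for non-integer $s>0$ \cite[Chap.\ 13]{T}.
\end{enumerate}

\begin{proposition}\label{DN}
There is a linear operator $\mathcal B$, bounded from $C^s_*(\Gamma)$ to $C^{s+1}_*(\Gamma)$ for every $s>0$, such that $c=\mathcal Bh$ satisfies
\[
\Pi c=c,\qquad \Pi\Lambda c=h
\]
whenever $\Pi h=h$ and $\int_\Gamma h=0$.
\end{proposition}

\begin{proof}
We set
\[
\overline\Lambda g:=\frac1{2\pi}\int_0^{2\pi}\big(\Lambda(g\circ O_s)\big)\circ O_{-s}\,ds .
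\]
The integrand is a smooth family of classical pseudodifferential operators of order one with positive principal symbols.
Hence $\overline\Lambda$ is an elliptic operator of the same kind.
Since $O_s$ preserves area, $\overline\Lambda$ is symmetric and
\[
\int_\Gamma g\,\overline\Lambda g=\frac1{2\pi}\int_0^{2\pi}\langle A\nabla\mathcal H(g\circ O_s),\nabla\mathcal H(g\circ O_s)\rangle\,ds .
\]
As $\Omega$ is connected, this is positive unless $g$ is constant.
Let $\Pi_0$ be the orthogonal projection onto the constants.
Then $\overline\Lambda+\Pi_0$ is elliptic, symmetric and injective, so it is invertible.
We take $\mathcal B$ to be its inverse, which has the stated bounds by (b).

The operator $\overline\Lambda$ commutes with composition by $O_s$, so $\mathcal B$ commutes with $\Pi$.
If $h$ is as in the statement, then $\Pi c=c$ and $\Pi_0c=\Pi_0h=0$.
Thus $h=\overline\Lambda c$.
Since $c\circ O_s=c$, we also have $\overline\Lambda c=\Pi\Lambda c$.
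\end{proof}

\subsection{Volume potential and boundary correction}

\begin{proof}[Proof of Theorem \ref{E}]
Taking $\phi=\psi$ in \eqref{green} gives \eqref{E1}, and hence uniqueness.

For existence, we may assume that $\|q\|_{L^\infty}+\|\kappa\|_{\mathrm{Lip}}\le1$.
Extend $q$ by zero and set $\psi^1:=E*q$.
By (d), we have $\|\psi^1\|_{W^{2,r}(\Omega)}\le Cr$, while $\psi^1|_\Gamma$ and $\partial_A\psi^1$ are bounded in $C^2_*(\Gamma)$ and $C^1_*(\Gamma)$, respectively.
Thus
\[
h:=\kappa-\Pi\big(\partial_A\psi^1-\Lambda(\psi^1|_\Gamma)\big)
\]
is bounded in $C^1_*(\Gamma)$.
It satisfies $\Pi h=h$ and $\int_\Gamma h=\int_\Gamma\kappa-\int_\Omega q=0$.
We put
\[
b:=\mathcal Bh-\psi^1|_\Gamma,\qquad \psi:=\psi^1+\mathcal Hb-\mathrm{const},
\]
where the constant is chosen so that $\psi$ has mean zero.
Then $\Delta_A\psi=q$.
By Proposition \ref{DN}, the trace of $\psi$ is constant on contours and $\Pi\partial_A\psi=\kappa$.

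It remains to estimate $\nabla^2\mathcal Hb$.
Since $b$ is bounded in $C^2_*(\Gamma)$, a Littlewood--Paley decomposition in charts gives $b=\sum_{j\ge0}b_j$ with $\|b_j\|_{C^s}\le C2^{(s-2)j}$ for $s=3/2$ and $s=5/2$.
By (c), $\mathcal Hb_j$ obeys the same bounds in $\Ob$.
Interpolation yields $|\nabla^2\mathcal Hb_j|\le C$.
Let $d$ be the distance to $\Gamma$.
The interior gradient estimate, applied to $\nabla\mathcal Hb_j-\nabla\mathcal Hb_j(x)$ in the ball of radius $d(x)$ about $x$, yields $|\nabla^2\mathcal Hb_j(x)|\le C(2^jd(x))^{-1/2}$.
Therefore
\[
|\nabla^2\mathcal Hb(x)|\le C\sum_{j\ge0}\min\big\{1,(2^jd(x))^{-1/2}\big\}\le C\big(1+|\log d(x)|\big).
\]
The $L^r$ norm of the right hand side is at most $Cr$, and \eqref{E2} follows.

To prove \eqref{E3}, we repeat the construction with a compactly supported $C^s$ extension of $q$.
Then $h\in C^{s+1}$ and $b\in C^{s+2}$, and (c) applies.
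By uniqueness we obtain the same $\psi$.
\end{proof}

%%%%%%%%%%%%%%%
\section{Global solvability of the quasi-geostrophic system}\label{sec:QG}

Let $q_\ini=\Delta_A\psi_\ini$ and $\kappa=\Pi\partial_A\psi_\ini$.
By Theorem \ref{E}, solving \eqref{QG} amounts to solving the transport equation for $q$ with the velocity $v=\nabla^\perp S(q,\kappa)$.

\subsection{Existence and regularity}

\begin{proof}[Proof of Theorem \ref{M} (i), existence]
Fix $T>0$, and consider the closed convex set
\[
\mathcal K:=\Big\{\bar q\in C([0,T];L^2(\Omega))\ \Big|\ |\bar q|\le\|q_\ini\|_{L^\infty},\ \int_\Omega\bar q(t)=\int_\Gamma\kappa\text{ for all }t\Big\}.
\]
For $\bar q\in\mathcal K$, let $\bar v:=\nabla^\perp S(\bar q,\kappa)$.
This field is divergence free and tangent to $\Gamma$.
By \eqref{E1}, \eqref{E2} and interpolation, $\bar q\mapsto\bar v$ is continuous from $\mathcal K$ to $C([0,T]\times\Ob)$.
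The constant in Morrey's inequality is uniform for $r\geq4$.
Choosing $r=4+|\log|x-y||$ in \eqref{E2}, we get
\[
|\bar v(t,x)-\bar v(t,y)|\le C|x-y|\big(1+|\log|x-y||\big)
\]
uniformly in $\bar q\in\mathcal K$.

By Osgood's lemma, $\bar v$ generates homeomorphisms $\Phi_t$ of $\Ob$.
The maps $\Phi_t^{\pm1}$ are H\"older continuous in $(t,x)$, with an exponent $\alpha=\alpha(T)\in(0,1)$ and a norm that are uniform on $\mathcal K$.
They depend continuously on $\bar v$ in the uniform topology.
They also preserve volume.
For smooth $(\bar q,\kappa)$ this is Liouville's theorem, and the general case follows by approximation.

We define a map of $\mathcal K$ into itself by $\bar q\mapsto q_\ini\circ\Phi_t^{-1}$.
If $q_\ini$ is replaced by a function in $C(\Ob)$, the resulting map into $C([0,T];L^2)$ is continuous, and its range is precompact by the Arzel\`a--Ascoli theorem.
Since the flows preserve volume, approximating $q_\ini$ in $L^2$ approximates our map uniformly on $\mathcal K$.
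Hence our map has the same two properties.
Schauder's theorem gives a fixed point $q$, and $\psi=S(q,\kappa)$ solves \eqref{QG} on $[0,T]$.
By the uniqueness proved below, these solutions define a global one.

Suppose now that $\psi_\ini$ is smooth.
Then $\kappa$ is smooth, and $q=q_\ini\circ\Phi_t^{-1}$ is bounded in $C^\alpha$ on $[0,T]$.
If $q$ is bounded in $C^{k+\alpha}$, then by \eqref{E3} the velocity is bounded in $C^{k+1+\alpha}$.
So are $\Phi_t^{-1}$ and $q$.
Thus all space derivatives are bounded.
Smoothness in time follows from $\partial_tq=-v\cdot\nabla q$ and $\partial_t\psi=S(\partial_tq,0)$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{M} (i), uniqueness]
Let $\psi$ be a solution and $v=\nabla^\perp\psi$.
Since $v$ is continuous and tangent to $\Gamma$, a cut-off near $\Gamma$ shows that
$\frac d{dt}\int_\Omega q\phi=\int_\Omega q\,v\cdot\nabla\phi$
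for all $\phi\in H^1(\Omega)$.
By \eqref{green}, $\psi$ is locally Lipschitz in time with values in $X_1$, and
\[
\langle A\nabla\partial_t\psi,\nabla\phi\rangle=-\int_\Omega q\,v\cdot\nabla\phi\qquad\text{for }\phi\in X_1 .
\]

Let $\psi'$ be another solution with the same datum.
Put $\delta=\psi'-\psi$ and $y=\langle A\nabla\delta,\nabla\delta\rangle$.
We have $q'v'-qv=q'\nabla^\perp\delta+(\Delta_A\delta)v$, and $\nabla^\perp\delta\cdot\nabla\delta=0$.
Hence
\[
\frac12\frac{dy}{dt}=-\int_\Omega(\Delta_A\delta)\,v\cdot\nabla\delta .
\]
On $\Gamma$ the field $v$ is horizontal and tangent, so it is parallel to $\tau$ away from the critical points.
Thus $v\cdot\nabla\delta=0$ on $\Gamma$.
Integrating by parts, we obtain
\[
\frac12\frac{dy}{dt}=\int_\Omega\big((A\nabla\delta\cdot\nabla)v\big)\cdot\nabla\delta+\frac12\int_\Omega v\cdot\nabla(A\nabla\delta\cdot\nabla\delta),
\]
and the last integral vanishes.
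Since $\nabla\delta$ is bounded, \eqref{E2} and H\"older's inequality give $dy/dt\le Cr\,y^{1-1/r}$ on $[0,T]$ for all $r\geq4$.
Therefore $y(t)\le(Ct)^r$.
Letting $r\to\infty$, we get $y=0$ for $t<1/C$, and we repeat the argument finitely many times.
\end{proof}

%%%%%%%%%%%%%%%
\section{Construction of approximate solutions}\label{sec:A}

\subsection{The solvability condition}

For a smooth field $F=(f,g):\Ob\to\mathbf{R}^3\times\mathbf{R}$, we set
\[
\mathcal WF:=f\times e+N^{-1}g\,\omega,\qquad
\mathcal QF:=\big(\dv\mathcal WF,\ \Pi(\n\cdot\mathcal WF)\big).
\]
Observe that $\mathcal WG\phi=A\nabla\phi$, so that $\mathcal QG\phi=(\Delta_A\phi,\Pi\partial_A\phi)$.

\begin{proposition}\label{inv}
If $\mathcal QF=0$, then there are a smooth admissible field $U$ and a smooth function $p$ such that $MU+(\nabla p,0)=F$.
They depend linearly and continuously on $F$ in the $C^\infty$ topology.
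\end{proposition}

\begin{proof}
We set
\[
p:=\mathcal HK(\n\cdot\mathcal WF),\qquad u:=\nabla^\perp p+\mathcal WF,\qquad \theta:=N^{-1}\omega\cdot(\nabla p-f).
\]
Then $\dv u=0$.
By \eqref{geo} and Proposition \ref{circle},
\[
u\cdot\n=-\tau\cdot\nabla p+\n\cdot\mathcal WF=\Pi(\n\cdot\mathcal WF)=0 .
\]
Since $\omega\cdot e=1$, we have $Nu_3=g$ and
\[
\omega\times\nabla^\perp p=(\omega\cdot\nabla p)e-\nabla p,\qquad \omega\times\mathcal WF=f-(\omega\cdot f)e .
\]
Hence $\omega\times u-N\theta e+\nabla p=f$.
\end{proof}

\begin{proposition}\label{nl}
If $\phi\in C^\infty(\Ob)$ is constant on contours, then
\[
\mathcal Q(\nabla^\perp\phi\cdot\nabla G\phi)=(\nabla^\perp\phi\cdot\nabla\Delta_A\phi,\ 0).
\]
\end{proposition}

\begin{proof}
Let $v=\nabla^\perp\phi$.
Then $\mathcal W(v\cdot\nabla G\phi)=(v\cdot\nabla)A\nabla\phi$.
The divergence of this field is
\[
v\cdot\nabla\Delta_A\phi+\sum_{i,k}A_{ik}\,\nabla^\perp\partial_i\phi\cdot\nabla\partial_k\phi .
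\]
The sum vanishes, since $A$ is symmetric and $\nabla^\perp a\cdot\nabla b$ is antisymmetric in $(a,b)$.

Near a contour without critical points, we have $\phi=c(z)$ on $\Gamma$ with a smooth function $c$.
There $\nabla\phi=c'(z)e+\lambda\n$ with a smooth function $\lambda$, and so $v=\lambda\tau$.
As $\tau\cdot\nabla z=0$, we get
\[
\n\cdot(v\cdot\nabla)A\nabla\phi=\lambda A\n\cdot(\tau\cdot\nabla)(\lambda\n)=\tfrac12\,\tau\cdot\nabla(\lambda^2A\n\cdot\n).
\]
The integral of this function over the contour with respect to $ds/|\tau|$ is zero.
At the critical points the conclusion follows by continuity.
\end{proof}

In particular, a smooth function $\psi$ that is constant on contours solves \eqref{QG} if and only if $\mathcal Q(\partial_tG\psi+\nabla^\perp\psi\cdot\nabla G\psi)=0$.

\subsection{Expansion to every order}

\begin{proof}[Proof of Lemma \ref{A}]
We write $V_j=(v_j,\sigma_j)$ and
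\[
F_j:=\partial_tV_j+\sum_{a+b=j}v_a\cdot\nabla V_b .
\]
We start from $V_0=G\psi$ and $p_0=\psi$, for which $\mathcal QF_0=0$.
We shall construct $V_j$ and $p_j$ for $j\ge1$ so that
\begin{equation}\label{ind}
MV_j+(\nabla p_j,0)=-F_{j-1},\qquad \mathcal QF_j=0 .
\end{equation}
By \eqref{geo} and \eqref{ind}, the terms of order $\eps^{-1},\dots,\eps^{J-1}$ in \eqref{app} then cancel, and the lemma follows.

Suppose that $V_0,\dots,V_{j-1}$ have been found.
Proposition \ref{inv} gives a smooth solution $(\widetilde V_j,\widetilde p_j)$ of the first equation in \eqref{ind}.
We put $V_j=\widetilde V_j+G\psi_j$ and $p_j=\widetilde p_j+\psi_j$, where $\psi_j$ is constant on contours and is still to be chosen.
The first equation continues to hold, and
\[
F_j=\partial_tG\psi_j+\nabla^\perp\psi\cdot\nabla G\psi_j+\nabla^\perp\psi_j\cdot\nabla G\psi+\widetilde F_j,
\]
where $\widetilde F_j$ is smooth and does not involve $\psi_j$.
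Write $\mathcal Q\widetilde F_j=(f_j,g_j)$.
Then $\Pi g_j=g_j$ and $\int_\Omega f_j=\int_\Gamma g_j$.
By polarizing Proposition \ref{nl}, we see that $\mathcal QF_j=0$ holds if $\psi_j=S(q_j,\kappa_j)$ and
\begin{equation}\label{lin}
\partial_tq_j+v_0\cdot\nabla q_j=-\nabla^\perp\psi_j\cdot\nabla q-f_j,\qquad \partial_t\kappa_j=-g_j .
\end{equation}

We solve \eqref{lin} with zero initial data.
The function $\kappa_j$ is obtained by integration.
For $q_j$ we use Picard iteration along the smooth flow of $v_0$, starting from the solution of \eqref{lin} without the term $\nabla^\perp\psi_j\cdot\nabla q$.
This term always has integral zero, so every iterate satisfies the compatibility condition $\int_\Omega q_j=\int_\Gamma\kappa_j$.
By \eqref{E3}, it is a continuous affine function of $q_j$ in $C^s(\Ob)$.
The iteration is therefore of Volterra type, and it converges in $C^s(\Ob)$, uniformly on bounded time intervals, for every non-integer $s>0$.
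Smoothness in time follows from \eqref{lin}.
\end{proof}

%%%%%%%%%%%%%%%
\section{Estimates for the remainder}\label{sec:R}

In this section $T$ is fixed, $\eps\le1$, and $C$ does not depend on $\eps$ or $\nu$.
With $V=(v,\sigma)$ as in Lemma \ref{A}, we write $Z:=U-V$ and $w:=u-v$.

\subsection{$L^2$ estimate for finite energy solutions}

\begin{proof}[Proof of Theorem \ref{M} (ii)]
We take $J=1$ and use $V$ as a test function in \eqref{weak}.
Since $U$ and $V$ are admissible, \eqref{app} gives
\[
\langle U,\partial_tV+u\cdot\nabla V+\eps^{-1}MV\rangle=\langle U,R+w\cdot\nabla V\rangle,\qquad
\frac12\frac d{dt}\|V\|_0^2=\langle V,R\rangle .
\]
We also have $\langle V,w\cdot\nabla V\rangle=0$.
Combining these identities with \eqref{energy}, we obtain
\[
\frac12\|Z(t)\|_0^2\le\frac12\|U_\ini-V(0)\|_0^2-\int_0^t\langle Z,R+w\cdot\nabla V\rangle-\nu\int_0^tD(U,U-V).
\]
Here $-D(U,U-V)\le\frac14D(V,V)\le C$, $|\nabla V|\le C$ and $\|R\|_0\le C\eps$.
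Since $\|V-G\psi\|_0\le C\eps$, Gronwall's inequality gives the assertion.
\end{proof}

\subsection{Conormal norm and a trace inequality}

We extend $\n$ smoothly to $\Ob$.
We also fix $\rho\in C^\infty(\Ob)$ that is positive in $\Omega$ and equals the distance to $\Gamma$ near $\Gamma$.
The six fields
\[
Y_i:=\partial_i-\n_i\,\n\cdot\nabla,\qquad Y_{3+i}:=\rho\,\partial_i\qquad(i=1,2,3)
\]
are tangent to $\Gamma$.
Every smooth field $a$ tangent to $\Gamma$ is a combination of them with smooth coefficients, because
\begin{equation}\label{span}
a\cdot\nabla=\sum_{i=1}^3a_iY_i+\frac{a\cdot\n}{\rho}\sum_{i=1}^3\n_iY_{3+i}.
\end{equation}
Let $Y^I$ denote a product of $|I|$ of these fields, acting on each component.
We set
\[
\|f\|_\co^2:=\sum_{|I|\le3}\|Y^If\|_0^2 .
\]
Clearly $\|f\|_\co\le C\|f\|_3$.

\begin{proposition}\label{trace}
For $f\in H^3(\Omega)$ and $|\beta|\le2$, we have
$\|\partial^\beta f\|_{H^{1/2}(\Gamma)}\le C\|f\|_3^{5/6}\|f\|_\co^{1/6}$.
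\end{proposition}

\begin{proof}
We localize and flatten the boundary, so that $f$ is defined on $\{y_3>0\}$.
By \eqref{span}, we have $\|\langle D'\rangle^3f\|_{L^2}\le C\|f\|_\co$, where $\langle D'\rangle^2=1-\partial_1^2-\partial_2^2$.
For $j=0,1,2$ and $\vartheta=(2j+1)/6$, the Gagliardo--Nirenberg inequality on the half line reads
\[
|g^{(j)}(0)|\le C\|g\|_{L^2}^{1-\vartheta}\|g'''\|_{L^2}^{\vartheta}.
\]
We apply it to the Fourier transform of $f$ in $(y_1,y_2)$.
Since $3(1-\vartheta)=5/2-j$, H\"older's inequality gives
\[
\|\partial_3^jf(\cdot,0)\|_{H^{5/2-j}}\le C\|f\|_\co^{1-\vartheta}\|f\|_3^{\vartheta}.
\]
As $\vartheta\le5/6$ and $\|f\|_\co\le C\|f\|_3$, the proposition follows.
\end{proof}

\subsection{Estimates for derivatives}

Let $U$ be a smooth solution of \eqref{B}.
With a function $P$ of mean zero, the remainder satisfies
\begin{equation}\label{Z}
\partial_tZ+u\cdot\nabla Z+w\cdot\nabla V+\eps^{-1}MZ+(\nabla P,0)=-R .
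\end{equation}

\begin{proposition}\label{ineq}
At all times $t\le T$ at which $\|Z\|_3\le1$, we have
\begin{align}
\frac d{dt}\|Z\|_0^2&\le C\big(\|Z\|_0^2+\eps^J\|Z\|_0\big),\label{Z0}\\
\frac d{dt}\|Z\|_\co^2&\le C\big(\|Z\|_\co^2+\|Z\|_3^3+\eps^{-1}\|Z\|_2\|Z\|_3+\eps^J\|Z\|_3\big),\label{Zco}\\
\frac d{dt}\|Z\|_3^2&\le C\big(\|Z\|_3^2+\eps^{-1}\|Z\|_3^{11/6}\|Z\|_\co^{1/6}+\eps^J\|Z\|_3\big).\label{Z3}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{Z0} follows by multiplying \eqref{Z} by $Z$.

We next estimate the pressure.
Let $h$ consist of the first three components of $\eps^{-1}MZ+R$.
Since $u$, $v$ and $w$ are divergence free and tangent to $\Gamma$, we have
\begin{align*}
\Delta P&=-\sum_{i,j}(\partial_iu_j\,\partial_jw_i+\partial_iw_j\,\partial_jv_i)-\dv h&&\text{in }\Omega,\\
\partial_\n P&=(u\cdot\nabla\n)\cdot w+(w\cdot\nabla\n)\cdot v-h\cdot\n&&\text{on }\Gamma .
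\end{align*}
In three dimensions, multiplication by an $H^2$ function is bounded on $H^1$ and on $H^2$.
As $\|u\|_3\le C$, the regularity theory for the Neumann problem gives
\begin{equation}\label{P}
\|P\|_{k+1}\le C\big(\eps^{-1}\|Z\|_k+\eps^J\big),\qquad k=2,3 .
\end{equation}

To prove \eqref{Zco}, we apply $Y^I$ with $|I|\le3$ to \eqref{Z} and multiply by $Y^IZ$.
The terms containing $u\cdot\nabla Y^IZ$ and $MY^IZ$ integrate to zero.
The commutator of two tangent fields is tangent.
Hence \eqref{span} gives
\[
\|[Y^I,v\cdot\nabla]Z\|_0+\|Y^I(w\cdot\nabla V)\|_0\le C\|Z\|_\co .
\]
By Sobolev's inequality, $\|[Y^I,w\cdot\nabla]Z\|_0\le C\|Z\|_3^2$.
For the pressure term we write
\[
\langle Y^I\nabla P,Y^Iw\rangle=\langle[Y^I,\nabla]P,Y^Iw\rangle-\langle Y^IP,[\dv,Y^I]w\rangle+\int_\Gamma(Y^IP)\,\n\cdot Y^Iw .
\]
Both commutators have order at most three.
Since $Y^I(w\cdot\n)=0$ on $\Gamma$, the function $\n\cdot Y^Iw$ involves at most two derivatives of $w$ there.
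Its norm in $H^{1/2}(\Gamma)$ is thus at most $C\|w\|_3$.
Since $Y^I$ is tangential,
\[
\|Y^IP\|_{H^{-1/2}(\Gamma)}\le C\|P\|_{H^{5/2}(\Gamma)}\le C\|P\|_3 .
\]
Therefore $|\langle Y^I\nabla P,Y^Iw\rangle|\le C\|P\|_3\|Z\|_3$, and \eqref{Zco} follows from \eqref{P} with $k=2$.

To prove \eqref{Z3}, we argue in the same way with $\partial^\alpha$, $|\alpha|\le3$.
The term containing $M$ again drops out.
The terms $u\cdot\nabla Z$ and $w\cdot\nabla V$ contribute at most $C\|Z\|_3^2$.
The pressure term vanishes for $\alpha=0$.
Otherwise we write $\partial^\alpha=\partial_k\partial^\beta$.
Since $\partial^\alpha w$ and $\partial^\beta w$ are divergence free,
\[
\langle\nabla\partial^\alpha P,\partial^\alpha w\rangle=\int_\Gamma(\partial^\alpha P)\,\n\cdot\partial_k\partial^\beta w
=\int_\Gamma\partial^\alpha P\sum_i(\n_i\partial_k-\n_k\partial_i)\partial^\beta w_i .
\]
Each operator $\n_i\partial_k-\n_k\partial_i$ is tangential, so it maps $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$.
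By Proposition \ref{trace}, the integral is bounded by $C\|P\|_4\|Z\|_3^{5/6}\|Z\|_\co^{1/6}$.
Now \eqref{Z3} follows from \eqref{P} with $k=3$.
\end{proof}

\subsection{Lifespan of smooth solutions}

We recall the local theory for fixed $\eps$.
For every smooth admissible datum, \eqref{B} has a unique local smooth solution, which can be continued as long as its $H^3$ norm stays bounded.
For the Euler equations in a bounded domain, see \cite{Te} and \cite[Chap.\ 17]{T}.
The proof is unchanged by the transported scalar and by the linear term $\eps^{-1}MU$, which is bounded on every $H^k$.

\begin{proof}[Proof of Lemma \ref{R}]
Let $J=52$.
We define $\mathcal E\ge0$ by
\[
\mathcal E^2:=\|Z\|_0^2+\eps^{66}\|Z\|_\co^2+\eps^{78}\|Z\|_3^2 .
\]
Then
\[
\|Z\|_\co\le\eps^{-33}\mathcal E,\qquad \|Z\|_3\le\eps^{-39}\mathcal E,\qquad
\|Z\|_2\le C\|Z\|_0^{1/3}\|Z\|_3^{2/3}\le C\eps^{-26}\mathcal E .
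\]
Consider the maximal subinterval of $[0,T]$, starting at $0$, on which the smooth solution exists and $\|Z\|_3\le\eps^{12}$.
On this interval,
\begin{align*}
\eps^{66}\,\eps^{-1}\|Z\|_2\|Z\|_3&\le C\eps^{65-26-39}\mathcal E^2=C\mathcal E^2,\\
\eps^{78}\,\eps^{-1}\|Z\|_3^{11/6}\|Z\|_\co^{1/6}&\le\eps^{77-143/2-11/2}\mathcal E^2=\mathcal E^2,\\
\eps^{66}\|Z\|_3^3&\le\eps^{-12}\|Z\|_3\,\mathcal E^2\le\mathcal E^2 .
\end{align*}
After multiplication by the corresponding weights, the terms containing $\eps^J$ in Proposition \ref{ineq} are at most $C\eps^{52}\mathcal E$.
Hence
\[
\frac d{dt}\mathcal E^2\le C\big(\mathcal E^2+\eps^{104}\big).
\]
Since $\mathcal E(0)\le C\eps^{52}$, Gronwall's inequality gives $\mathcal E\le C\eps^{52}$, and so $\|Z\|_3\le C\eps^{13}$.
For small $\eps$ this is less than $\eps^{12}/2$.
By continuity and the continuation criterion, the interval is all of $[0,T]$.
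\end{proof}

\begin{proof}[Proof of Theorem \ref{M} (iii)]
We take $V^\eps_\ini:=\sum_{j\le52}\eps^jV_j(0)$, which does not depend on $T$.
The assertion follows from Lemma \ref{R}, since $\|V-G\psi\|_3\le C\eps$ on $[0,T]$.
\end{proof}

%%%%%%%%%%%%%%%
\section{A basin with a saddle point}\label{sec:S}

We close a vertical circular cylinder by a round cap below and by a cap with two humps above.
More precisely, we choose a smooth domain $\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega$ is invariant under $x\mapsto\bar x=(-x_1,x_2,x_3)$, and $\Omega^+:=\Omega\cap\{x_1>0\}$ is connected.
\item[(ii)] In the layer $-3<z<-1$, it coincides with the cylinder $x_1^2+x_2^2<1$.
\item[(iii)] The function $z|_\Gamma$ has four critical points, all nondegenerate: a minimum, a saddle at the origin, and two maxima.
Each level $z<0$ is one contour.
The level $z=0$ is a figure eight which meets $\{x_1=0\}$ only at the origin.
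Each level $z>0$ consists of a contour $\gamma_z\subset\{x_1>0\}$ and its mirror image.
\end{enumerate}
Let $\gamma_0$ denote the lobe of the figure eight in $\{x_1\geq0\}$.

\begin{proof}[Proof of Proposition \ref{S}]
Here $A=I$.
With a nonzero $\chi\in C_c^\infty((-3,-1))$, we set
\[
\psi_\ini:=\chi(z)(1-x_1^2-x_2^2)(2+x_2).
\]
This function vanishes on $\Gamma$.
A direct computation gives
\[
f:=\nabla^\perp\psi_\ini\cdot\nabla\Delta\psi_\ini=16\,\chi(z)^2\,x_1(2+x_2),
\]
which is odd in $x_1$, and is nonnegative and not identically zero in $\Omega^+$.

Suppose that a solution $\psi\in C^1([0,T];C^2(\Ob))$ exists.
Then
\[
\eta(x):=\partial_t\psi(0,x)-\partial_t\psi(0,\bar x)
\]
belongs to $C^2(\Ob)$ and satisfies $-\Delta\eta=2f$.
It is constant on contours, and
\begin{equation}\label{flux}
\oint_{\gamma_z}\partial_\n\eta\,\frac{ds}{|\tau|}=0
\end{equation}
for all regular values $z>0$.
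Letting $\gamma_z$ shrink to the summit, we find that $\partial_\n\eta=0$ there.
Since $\eta$ is odd, it vanishes on $\{x_1=0\}$ and on $\Gamma\cap\{z\le0\}$.

We claim that $\eta\ge0$ in $\Omega^+$.
Otherwise, by the strong maximum principle, the negative minimum of $\eta$ over $\overline{\Omega^+}$ is attained only on the part of $\Gamma$ where $z>0$.
It is then attained on a whole contour $\gamma_z$, which may be the summit.
Hopf's lemma gives $\partial_\n\eta<0$ on that contour, contrary to \eqref{flux} or to the vanishing at the summit.
This proves the claim.
Since $f\not\equiv0$, we have $\eta>0$ in $\Omega^+$, and Hopf's lemma gives $\partial_\n\eta<0$ on $\gamma_0\setminus\{0\}$.

The function $\partial_\n\eta$ is Lipschitz and odd, so $|\partial_\n\eta(x)|\le C|x|$.
Since the saddle is nondegenerate, $|\tau(x)|\ge c|x|$ near the origin, and the part of $\gamma_z$ within distance $r$ of the origin has length at most $Cr$.
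We may therefore let $z\downarrow0$ in \eqref{flux}.
This yields
\[
0=\int_{\gamma_0}\partial_\n\eta\,\frac{ds}{|\tau|}<0,
\]
which is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BLT} C.~Bardos, X.~Liu and E.~S.~Titi, Derivation of a generalized quasi-geostrophic approximation for inviscid flows in a channel domain: the fast waves correction, Comm. Math. Phys. 405 (2024).
\bibitem{BB} A.~J.~Bourgeois and J.~T.~Beale, Validity of the quasigeostrophic model for large-scale flow in the atmosphere and ocean, SIAM J. Math. Anal. 25 (1994), 1023--1068.
\bibitem{C} F.~Charve, Convergence of weak solutions for the primitive system of the quasigeostrophic equations, Asymptot. Anal. 42 (2005), 173--209.
\bibitem{DaG} A.-L.~Dalibard and C.~Gentil, A linear model of separation for western boundary currents with bathymetry and stratification, arXiv:2601.01986.
\bibitem{DG} B.~Desjardins and E.~Grenier, Derivation of quasi-geostrophic potential vorticity equations, Adv. Differential Equations 3 (1998), 715--752.
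\bibitem{EM} P.~F.~Embid and A.~J.~Majda, Averaging over fast gravity waves for geophysical flows with arbitrary potential vorticity, Comm. Partial Differential Equations 21 (1996), 619--658.
\bibitem{FS} S.~Friedlander and W.~L.~Siegmann, Internal waves in a contained rotating stratified fluid, J. Fluid Mech. 114 (1982), 123--156.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{G} O.~Gu\`es, D\'eveloppement asymptotique de solutions exactes de syst\`emes hyperboliques quasilin\'eaires, Asymptotic Anal. 6 (1993), 241--269.
\bibitem{HS} L.~N.~Howard and W.~L.~Siegmann, On the initial value problem for rotating stratified flow, Stud. Appl. Math. 48 (1969), 153--169.
\bibitem{MR} N.~Masmoudi and F.~Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, Arch. Ration. Mech. Anal. 203 (2012), 529--575.
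\bibitem{NV} M.~Novack and A.~Vasseur, The inviscid three dimensional quasi-geostrophic system on bounded domains, Arch. Ration. Mech. Anal. 235 (2020), 973--1010; arXiv:1806.00547.
\bibitem{P} J.~Pedlosky, Geophysical Fluid Dynamics, 2nd ed., Springer, 1987.
\bibitem{St} E.~M.~Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\bibitem{T} M.~E.~Taylor, Partial Differential Equations I--III, 2nd ed., Springer, 2011.
\bibitem{Te} R.~Temam, On the Euler equations of incompressible perfect fluids, J. Funct. Anal. 20 (1975), 32--43.
\bibitem{W} A.~Weinstein, Asymptotics of eigenvalue clusters for the Laplacian plus a potential, Duke Math. J. 44 (1977), 883--892.
\bibitem{Y} V.~I.~Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
\end{thebibliography}

\end{document}
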